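\documentclass[aps,prx,reprint,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\vcq}{v_{\mathrm{cq}}}
\newcommand{\vq}{v_{\mathrm{q}}}

\begin{document}

\title{The Maximal Conditional-Entropy Variance and Finite-Key Penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The conditional-entropy variance sets the leading finite-size penalty in many security proofs for quantum cryptography. For a classical register of dimension $d$ with arbitrary quantum side information, the best known bound is $\log_2^2(\sqrt d+\sqrt{d-1})$ bits squared. We improve it for every $d\ge2$, and do the same for quantum registers. For a binary key the bound drops from $1.617$ to $1.168$, and an explicit state shows that it cannot drop below $1.017$. The proof maps the state to a translation-invariant spin chain and uses the ground-state energy of the critical Ising model. We also determine the maximal variance in every dimension up to an absolute additive constant. In nats it is $h^2+2ch+O(1)$, where $h=\frac12\ln d$ for a classical register, $h=\ln d$ for a quantum register, and $c\approx0.1792$ replaces the previous $\ln2$. The binary bound lowers the leading entropic penalty in a recent finite-key theorem for BB84 by $15\%$.
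\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A finite-key security proof for quantum key distribution (QKD) must control how far the smooth min-entropy of $n$ rounds falls below $n$ times the von Neumann entropy of one round. For independent rounds the shortfall has order $\sqrt{nV}$, where $V$ is the conditional-entropy variance~\cite{TH13,Li14}. The same quantity appears in entropy accumulation~\cite{DF19} and in fidelity-based continuity bounds~\cite{TanTan26}. The adversary chooses the side information, so a general-purpose bound on $V$ should depend only on the dimension $d$ of the key register.

Without side information, the maximal variance was found by Reeb and Wolf~\cite{RW15}. With quantum side information, Dupuis and Fawzi~\cite[Cor.~III.5]{DF19} proved $V\le\log_2^2(2d+1)$ for a classical register. As part of their machine-checked security proof of BB84, Ben-Shahar \emph{et al.}~\cite[Thm.~3]{BMES26} sharpened this to
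\begin{equation}
\label{eq:old}
V\le\log_2^2\bigl(\sqrt d+\sqrt{d-1}\bigr)
\end{equation}
in bits squared, and used it to lengthen the key. Tan and Tan~\cite{TanTan26} also obtained Eq.~\eqref{eq:old}, along with its analogue for a quantum register, in which $d^2$ replaces $d$. To our knowledge these are the best bounds available. Both proofs use only two exponential moments of a log-likelihood ratio, and Eq.~\eqref{eq:old} is the most that those two moments imply.

We show that Eq.~\eqref{eq:old} is not tight for any $d\ge2$. For a bit, we place the maximal variance between $1.017$ and $1.168$ bits squared, where Eq.~\eqref{eq:old} gives $1.617$. For general $d$ we give a smaller closed-form bound, and we determine the maximal variance up to an additive constant independent of $d$. This last result shows that Eq.~\eqref{eq:old} exceeds the truth by an amount proportional to $\ln d$.

Our proofs draw on several existing ideas. The spin chain we construct is a finitely correlated state~\cite{FNW92}, generated by iterating a Petz recovery map~\cite{Petz86}. Iterated recovery has been used before to extend states to many parties~\cite{LiWinter}, and solvable spin models have been used to study how strongly neighbors in a chain can be correlated~\cite{Wootters02}. The large-dimension bound uses Frenkel's integral formula for the relative entropy~\cite{Frenkel23}. Unlike the proofs of Ref.~\cite{BMES26}, ours have not been machine-checked.

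Section~\ref{sec:definitions} fixes notation and reduces quantum registers to classical ones. Section~\ref{sec:chain} proves the closed-form bounds. Section~\ref{sec:large} proves matching upper and lower bounds in large dimension. Section~\ref{sec:key} derives the finite-key consequences.

\section{The conditional-entropy variance}
\label{sec:definitions}

All systems have finite dimension. We work in nats until Sec.~\ref{sec:key}; dividing a variance by $\ln^22$ converts it to bits squared. For a state $\rho_{AB}$, with logarithms restricted to supports, set
\begin{equation}
\begin{aligned}
L_\rho&:=\ln\rho_{AB}-\ln(\openone_A\otimes\rho_B),\\
V(A|B)_\rho&:=\Tr(\rho_{AB}L_\rho^2)-[\Tr(\rho_{AB}L_\rho)]^2.
\end{aligned}
\end{equation}
The conditional entropy is $H(A|B)_\rho=-\Tr(\rho_{AB}L_\rho)$. Let $\vq(m)$ be the supremum of $V(A|B)$ over all states with $\dim A=m$. Let $\vcq(d)$ be the supremum of $V(W|B)$ over classical--quantum states
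\begin{equation}
\label{eq:cq}
\rho_{WB}=\sum_{w=0}^{d-1}\proj w\otimes\rho_w,\qquad\rho_B=\sum_w\rho_w.
\end{equation}
In both suprema the dimension of $B$ is unrestricted. We restrict $B$ to the support of $\rho_B$, so that $\rho_B$ is invertible.

\subsection{The log-likelihood ratio}

For the state~\eqref{eq:cq}, take spectral decompositions $\rho_w=\sum_x\lambda_{wx}\proj{e_{wx}}$ and $\rho_B=\sum_y\kappa_y\proj{f_y}$, keeping only positive eigenvalues. Draw $(w,x,y)$ from the Nussbaum--Szko\l{}a distribution $\lambda_{wx}|\langle e_{wx}|f_y\rangle|^2$~\cite{NS09}, and define
\begin{equation}
\label{eq:Z}
Z:=\ln\frac{\lambda_{wx}}{\kappa_y}+h,\qquad h:=\tfrac12\ln d.
\end{equation}
Expanding the traces in these eigenbases gives
\begin{align}
V(W|B)_\rho&=\operatorname{Var}Z\le\E Z^2,\label{eq:var}\\
\E e^{tZ}&=d^{t/2}\sum_w\Tr\rho_w^{1+t}\rho_B^{-t}.\label{eq:mgf}
\end{align}
Since $\rho_w\le\rho_B$, we have $\rho_w^{1/2}\rho_B^{-1}\rho_w^{1/2}\le\openone$, so $\E e^Z\le\sqrt d$. Since $\rho_w^0$ is a projector, $\E e^{-Z}\le\sqrt d$. Hence
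\begin{equation}
\label{eq:cosh}
\E\cosh Z\le\sqrt d.
\end{equation}
This is the estimate of Refs.~\cite{BMES26,TanTan26}. It yields $V\le\arcosh^2\sqrt d$, which is Eq.~\eqref{eq:old}.

\subsection{Quantum registers}

Dense coding~\cite{BW92} turns a quantum register into a classical one. Given $\rho_{AB}$ with $\dim A=m$, let $U_w$ run over the $m^2$ Weyl unitaries on $A$, and put
\[
\omega_{WAB}:=m^{-2}\sum_w\proj w\otimes U_w\rho_{AB}U_w^\dagger.
\]
Then $\omega_{AB}=\openone_A/m\otimes\rho_B$. On the support of the $w$th block, $L_\omega$ acts as $U_w(L_\rho-\ln m)U_w^\dagger$. Thus $V(W|AB)_\omega=V(A|B)_\rho$, and
\begin{equation}
\label{eq:dense}
\vq(m)\le\vcq(m^2).
\end{equation}
Also, $\vcq$ is nondecreasing, because blocks in Eq.~\eqref{eq:cq} may vanish.

\section{Variance bounds from a spin chain}
\label{sec:chain}

We state both closed-form bounds and then construct the chain from which they follow.

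\textbf{Theorem 1 (binary register).}
Every classical--quantum state with $d=2$ satisfies
\begin{equation}
\label{eq:binary}
V(W|B)\le\E Z^2\le\arcosh^2\Bigl(\frac{\sqrt2-1}{2}+\frac{2+\sqrt2}{\pi}\Bigr).
\end{equation}
Writing the right-hand side as $C_\circ\ln^22\approx0.56104$, we have
\begin{equation}
\label{eq:bracket}
1.017<\frac{\vcq(2)}{\ln^22}\le C_\circ<1.168.
\end{equation}

\textbf{Theorem 2 (every dimension).}
For all $d,m\ge2$,
\begin{equation}
\label{eq:general}
\begin{aligned}
\vcq(d)&\le\arcosh^2\frac{5\sqrt d+1}{6},\\
\vq(m)&\le\arcosh^2\frac{5m+1}{6}.
\end{aligned}
\end{equation}
These are strictly below the bounds $\arcosh^2\sqrt d$ and $\arcosh^2m$ of Refs.~\cite{BMES26,TanTan26}.

\subsection{The chain}

Put $X_w:=\rho_w^{1/2}$ and $R:=\rho_B^{1/2}$. Let $\mathcal M$ be the space of operators on $B$ with the Hilbert--Schmidt inner product. Define vectors $\Psi_n\in(\mathbb C^d)^{\otimes n}\otimes\mathcal M$ by $\Psi_0:=R$ and
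\begin{equation}
\label{eq:chain}
\Psi_n:=\sum_{\mathbf w}\ket{\mathbf w}\otimes X_{w_1}R^{-1}X_{w_2}\cdots R^{-1}X_{w_n},
\end{equation}
where $\mathbf w=w_1\cdots w_n$. We call the $n$ factors $\mathbb C^d$ sites. Maps on sites act as the identity on $\mathcal M$.

\textbf{Lemma 3 (translation invariance).}
Each $\Psi_n$ is a unit vector. For every linear map $O$ from $k\ge0$ sites to $l\ge0$ sites, and all $i,j\ge0$,
\begin{equation}
\bigl\langle\Psi_{i+l+j},(\openone^{\otimes i}\otimes O\otimes\openone^{\otimes j})\Psi_{i+k+j}\bigr\rangle
=\langle\Psi_l,O\Psi_k\rangle.
\end{equation}

\emph{Proof.} Consider the maps that add a site at either end,
\begin{align*}
\mathcal L(\ket{\mathbf w}\otimes M)&:=\sum_u\ket{u\mathbf w}\otimes X_uR^{-1}M,\\
\mathcal R(\ket{\mathbf w}\otimes M)&:=\sum_u\ket{\mathbf wu}\otimes MR^{-1}X_u.
\end{align*}
Both are isometries, because $\sum_uR^{-1}X_u^2R^{-1}=\openone$. Both send $\Psi_n$ to $\Psi_{n+1}$, and $\|\Psi_0\|^2=\Tr\rho_B=1$. Finally, $\mathcal LO=(\openone\otimes O)\mathcal L$ and $\mathcal RO=(O\otimes\openone)\mathcal R$. Applying $\mathcal L^i\mathcal R^j$ to both vectors in $\langle\Psi_l,O\Psi_k\rangle$ proves the claim.\hfill$\square$

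We use two maps that lengthen the chain. The insertion $\mathsf I$ creates a site in the state $\ket+:=d^{-1/2}\sum_w\ket w$. The copy $\mathsf C$ sends $\ket w$ to $\ket{ww}$. Their overlaps are
\begin{equation}
\begin{aligned}
a_{\mathsf I}&:=\langle\Psi_1,\mathsf I\Psi_0\rangle=d^{-1/2}\sum_w\Tr X_wR,\\
a_{\mathsf C}&:=\langle\Psi_2,\mathsf C\Psi_1\rangle=\sum_w\Tr X_w^3R^{-1}.
\end{aligned}
\end{equation}
By Lemma~3, the same overlaps occur at every position of every longer chain. Put $a:=(a_{\mathsf I}+a_{\mathsf C})/2$. Equation~\eqref{eq:mgf} at $t=\pm\frac12$ gives
\begin{equation}
\E\cosh(Z/2)=d^{1/4}a.
\end{equation}
The function $t\mapsto\cosh(\sqrt t/2)$ is convex on $[0,\infty)$, since its power series has nonnegative coefficients. Jensen's inequality and $\cosh2z=2\cosh^2z-1$ therefore give
\begin{equation}
\label{eq:reduction}
\cosh\sqrt{\E Z^2}\le2\sqrt d\,a^2-1.
\end{equation}
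It remains to bound $a$.

\subsection{A binary register and the Ising chain}

\emph{Proof of Theorem~1.} Let $d=2$, and let $\sigma^x,\sigma^y,\sigma^z$ be the Pauli matrices. Define $T:=\frac12(\mathsf I\otimes\openone+\mathsf C)$, so that
\[
T\ket w=\tfrac12(\ket++\ket w)\otimes\ket w.
\]
By Lemma~3, $a=\langle\Psi_2,T\Psi_1\rangle$. The Cauchy--Schwarz inequality gives $a^2\le\langle\Psi_2,TT^\dagger\Psi_2\rangle$. The vector $\ket++\ket w$ has squared norm $2+\sqrt2$ and Bloch direction $(1,0,(-1)^w)/\sqrt2$. Hence
\[
TT^\dagger=\frac{2+\sqrt2}{8}\Bigl(\openone+\frac{\sigma_1^x+\sigma_1^z\sigma_2^z}{\sqrt2}\Bigr).
\]
With $m_x:=\langle\Psi_1,\sigma^x\Psi_1\rangle$ and $m_z:=\langle\Psi_2,\sigma_1^z\sigma_2^z\Psi_2\rangle$, we obtain
\begin{equation}
\label{eq:a-binary}
a^2\le\frac{2+\sqrt2}{8}\Bigl(1+\frac{m_x+m_z}{\sqrt2}\Bigr).
\end{equation}

A state of two sites can have $m_x+m_z=\sqrt2$, and this value returns Eq.~\eqref{eq:old}. Here, however, the same expectations must hold all along an arbitrarily long chain. Let
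\[
H_n:=\sum_{j=1}^n\sigma_j^x+\sum_{j=1}^{n-1}\sigma_j^z\sigma_{j+1}^z.
\]
Lemma~3 gives $\langle\Psi_n,H_n\Psi_n\rangle=nm_x+(n-1)m_z$.

The operator $-H_n$ is the critical transverse-field Ising Hamiltonian with open ends, whose spectrum is known~\cite{LSM61,Pfeuty70}. In terms of the Majorana operators $\gamma_{2j-1}:=\sigma_1^x\cdots\sigma_{j-1}^x\sigma_j^z$ and $\gamma_{2j}:=\sigma_1^x\cdots\sigma_{j-1}^x\sigma_j^y$, one has $H_n=i\sum_{k=1}^{2n-1}\gamma_k\gamma_{k+1}$. Diagonalizing the path on $2n$ vertices shows that the eigenvalues of $H_n$ are
\[
\sum_{k=1}^n\pm2\cos\frac{k\pi}{2n+1},
\]
with independent signs. Bound the expectation by the largest eigenvalue, divide by $n$, and let $n\to\infty$. This gives
\begin{equation}
\label{eq:ising}
m_x+m_z\le\int_0^12\cos\frac{\pi t}{2}\,dt=\frac4\pi.
\end{equation}
Equations~\eqref{eq:reduction}--\eqref{eq:ising} now yield
\[
\cosh\sqrt{\E Z^2}\le\frac{1+\sqrt2}{2}\Bigl(1+\frac{2\sqrt2}{\pi}\Bigr)-1,
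\]
which is Eq.~\eqref{eq:binary}.

For the lower bound, let $B$ be a qubit, put $r:=0.97$, and take
\[
\rho_w:=\tfrac14(\openone+r\,\mathbf n_w\cdot\boldsymbol\sigma),\qquad
\mathbf n_w:=\bigl((-1)^w\tfrac{\sqrt7}{4},0,\tfrac34\bigr).
\]
Put $\alpha:=\artanh r$ and $\alpha'':=\artanh(3r/4)$. Up to a constant independent of $w$,
\[
\ln\rho_w-\ln\rho_B=\alpha\,\mathbf n_w\cdot\boldsymbol\sigma-\alpha''\sigma^z.
\]
This observable has the same conditional mean for both values of $w$. The variance of $\mathbf u\cdot\boldsymbol\sigma$ at Bloch vector $r\mathbf n$ is $|\mathbf u|^2-r^2(\mathbf u\cdot\mathbf n)^2$, so
\[
V(W|B)=(1-r^2)\bigl(\alpha-\tfrac34\alpha''\bigr)^2+\tfrac7{16}(\alpha'')^2.
\]
Since $\alpha>2.0922$ and $0.9233<\alpha''<0.9235$, we get $V(W|B)>0.4887>1.017\ln^22$.\hfill$\square$

\subsection{Arbitrary dimension}

\emph{Proof of Theorem~2.} Define a map from two sites to three by
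\[
T'\ket{u,w}:=\tfrac16\bigl(\ket{+,u}+2\ket{u,u}+2\ket{u,+}+\ket{u,w}\bigr)\otimes\ket w.
\]
The first and third terms are insertions, and the second and fourth are copies. Each kind has total weight $\frac12$. Lemma~3 thus gives $a=\langle\Psi_3,T'\Psi_2\rangle\le\|T'\|$.

The map preserves the label $w$ of the last site, so we may compute its norm at fixed $w$. Let $T_1,\dots,T_4$ be the isometries sending $\ket u$ to $\ket{+,u}$, $\ket{u,u}$, $\ket{u,+}$ and $\ket{u,w}$, respectively. With $\nu:=d^{-1/2}$,
\begin{gather*}
T_1^\dagger T_2=T_2^\dagger T_3=T_3^\dagger T_4=\nu\openone,\qquad T_1^\dagger T_4=\ket w\bra+,\\
T_1^\dagger T_3=\proj+,\qquad T_2^\dagger T_4=\proj w.
\end{gather*}
On this block, therefore,
\begin{align*}
36\,T'^\dagger T'={}&(10+16\nu)\openone+J,\\
J:={}&4\proj++4\proj w+\ket w\bra++\ket+\bra w.
\end{align*}
The operator $J$ has eigenvectors $\ket+\pm\ket w$, with eigenvalues $5(1+\nu)$ and $3(1-\nu)$, and it vanishes on their orthogonal complement. Hence
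\[
a^2\le\frac{15+21\nu}{36}=\frac{5+7\nu}{12}.
\]
Equation~\eqref{eq:reduction} gives $\cosh\sqrt{\E Z^2}\le(5\sqrt d+1)/6$. The bound on $\vq$ follows from Eq.~\eqref{eq:dense}.\hfill$\square$

\section{The maximal variance in large dimension}
\label{sec:large}

For large $d$, Eq.~\eqref{eq:old} behaves in nats as $(h+\ln2)^2$, and Theorem~2 as $(h+\ln\frac53)^2$. This section finds the optimal offset. Define
\begin{equation}
\label{eq:c}
\begin{aligned}
g(x)&:=x\ln(1+1/x)-\ln(1+x),\\
c&:=\max_{x>0}g(x).
\end{aligned}
\end{equation}
The function $g$ is strictly concave on $(0,1)$ and tends to zero at both ends of this interval. It is nonpositive for $x\ge1$, because $g(x)=-xg(1/x)$. The maximizer $x_\circ\in(0,1)$ solves $\ln(1+1/x)=2/(1+x)$, which gives $x_\circ\approx0.2550$ and $c\approx0.1792$.

\textbf{Theorem 4 (maximal variance up to a constant).}
For every $d\ge2$, with $h=\frac12\ln d$,
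\begin{equation}
\label{eq:sharp}
h^2+2ch-2\le\vcq(d)\le h^2+2ch+400.
\end{equation}
The same bounds hold for $\vq(m)$, $m\ge2$, with $h=\ln m$. In both cases the maximal standard deviation is $h+c+O(1/h)$.

We have not optimized the constant $400$. The upper bound overtakes Theorem~2 only for classical registers of roughly two thousand bits, so Theorems~1 and~2 are the ones to use in small dimension.

\subsection{A difference of relative entropies}

For positive semidefinite operators, not necessarily normalized, write $D(F\|\tau):=\Tr F(\ln F-\ln\tau)$. The subscripts in $M_\pm$ denote positive and negative parts. Frenkel~\cite[Thm.~6]{Frenkel23} proved that
\begin{equation}
\label{eq:frenkel}
D(F\|\tau)=\Tr(F-\tau)+\int_{-\infty}^\infty\frac{\Tr[(1-t)F+t\tau]_-}{|t|(t-1)^2}\,dt.
\end{equation}
As in Ref.~\cite{HT24}, we use this formula to transfer a classical inequality to noncommuting operators.

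\textbf{Lemma 5 (two-part splitting).}
Let $F,G\ge0$ and $\omega>0$, and suppose that $\tau:=F+G\le4\omega$. Then
\begin{equation}
D(F\|\omega)-D(G\|\omega)\le c\Tr F+1.85\,\|\tau-\omega\|_1.
\end{equation}

\emph{Proof.} By continuity we may assume $\tau>0$. We first bound $D(F\|\tau)-D(G\|\tau)$. Since $0\le F\le\tau$, only $t<0$ contributes to Eq.~\eqref{eq:frenkel}. The substitution $p=|t|/(1+|t|)$ gives
\begin{equation}
\label{eq:frenkel2}
D(F\|\tau)=\Tr(F-\tau)+\int_0^1\Tr(p\tau-F)_+\,\frac{dp}{p},
\end{equation}
and the same holds for $G$.

The function $p\mapsto\Tr(p\tau-F)_+$ is convex. It vanishes for $p\le0$ and equals $\Tr(p\tau-F)$ for $p\ge1$. Its second derivative is therefore a positive measure $\mu$ on $[0,1]$ with $\int d\mu=\Tr\tau$, $\int r\,d\mu=\Tr F$, and
\[
\Tr(p\tau-F)_+=\int(p-r)_+\,d\mu(r).
\]
Using $p\tau-G=F-(1-p)\tau$ and $\Tr M_+=\Tr(-M)_++\Tr M$, we also find
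\[
\Tr(p\tau-G)_+=\int\bigl(p-(1-r)\bigr)_+\,d\mu(r).
\]
Insert these in Eq.~\eqref{eq:frenkel2}. Since $r-1+\int_r^1(1-r/p)\,dp=r\ln r$,
\[
D(F\|\tau)-D(G\|\tau)=\int[r\ln r-(1-r)\ln(1-r)]\,d\mu.
\]
The integrand vanishes at $r=0$ and $r=1$, and otherwise equals $r\,g((1-r)/r)\le cr$. So the integral is at most $c\Tr F$.

Replacing the reference $\tau$ by $\omega$ adds $\Tr(F-G)(\ln\tau-\ln\omega)$. Put $\omega_s:=(1-s)\omega+s\tau$. The derivative of the logarithm at $\omega_s$ is
\[
\mathcal D_s(M):=\int_0^\infty(\omega_s+t)^{-1}M(\omega_s+t)^{-1}\,dt.
\]
This map is self-adjoint, so the added term equals
\[
\int_0^1\Tr\bigl[(\tau-\omega)\,\mathcal D_s(F-G)\bigr]\,ds.
\]
The map is also positive, with $\mathcal D_s(\omega_s)=\openone$. The hypothesis gives $\pm(F-G)\le\tau\le4\omega_s/(1+3s)$, and hence $\|\mathcal D_s(F-G)\|\le4/(1+3s)$. This bound integrates to $\frac43\ln4<1.85$.\hfill$\square$

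\subsection{The upper bound}

The idea is to split a purification into parts with $Z$ near $+h$ and near $-h$, while almost preserving its marginals. Lemma~5 then limits how far $|Z|$ can exceed $h$ on average.

\emph{Proof of the upper bound in Theorem~4.} By Eq.~\eqref{eq:dense} it suffices to treat the state~\eqref{eq:cq}. Purify it as
\[
\psi:=\sum_{w,x}\sqrt{\lambda_{wx}}\,\ket w_W\ket{e_{wx}}_B\ket{w,x}_E.
\]
For any vector $\chi$, let $\chi^B$ and $\chi^E$ be the marginals of $\proj\chi$. Both $\psi^B$ and $\psi^E$ are invertible. The observable
\[
\hat Z:=\ln\psi^E-\ln\psi^B+h
\]
has the distribution of $Z$ in the state $\psi$.

Let $\chi=f(\hat Z)\psi$ for some function $f$. The system $E$ still holds a copy of $w$, so the marginal of $\chi$ on $WB$ is classical on $W$. It has the same nonzero spectrum as $\chi^E$. Writing $S(M):=-\Tr M\ln M$, the bounds $0\le H(W|B)\le\ln d$ become
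\[
0\le S(\chi^E)-S(\chi^B)\le2h\|\chi\|^2.
\]
Set $D_K(\chi):=D(\chi^K\|\psi^K)$ for $K\in\{B,E\}$. Since $\Tr\chi^K\ln\psi^K=-S(\chi^K)-D_K(\chi)$, it follows that
\begin{equation}
\label{eq:piece}
\bigl|\langle\chi,\hat Z\chi\rangle-D_B(\chi)+D_E(\chi)\bigr|\le h\|\chi\|^2.
\end{equation}

Now put $\hat\theta:=\pi\hat Z/(2h)$ and $U:=e^{i\hat\theta}$, and define
\[
\phi:=(\openone-\cos\hat\theta)\psi,\qquad
\chi_{1,2}:=\tfrac12(\openone\mp iU)\phi.
\]
For real $\theta$ one has $|1\mp ie^{i\theta}|^2/4=(1\pm\sin\theta)/2$. In particular, $\|\chi_1\|^2+\|\chi_2\|^2=\|\phi\|^2$. Apply Eq.~\eqref{eq:piece} to $\chi_1$ and $\chi_2$ and subtract. With $\theta:=\pi Z/(2h)$, this gives
\begin{equation}
\label{eq:split}
\begin{aligned}
&\E\bigl[(1-\cos\theta)^2(Z\sin\theta-h)\bigr]\\
&\quad\le[D_B(\chi_1)-D_B(\chi_2)]+[D_E(\chi_2)-D_E(\chi_1)].
\end{aligned}
\end{equation}

We check that Lemma~5 applies to both brackets. Up to a phase, $U$ is a product $U_B\otimes U_E$, where $U_K$ is an imaginary power of $\psi^K$. So $\psi$, $U\psi$ and $U^\dagger\psi$ have the same marginal on $K$. Since $\phi=\psi-\frac12U\psi-\frac12U^\dagger\psi$, the Cauchy--Schwarz inequality gives
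\[
\proj\phi\le2\proj\psi+U\proj\psi U^\dagger+U^\dagger\proj\psi U.
\]
Thus $\phi^K\le4\psi^K$, and
\[
\tau^K:=\chi_1^K+\chi_2^K=\tfrac12\bigl(\phi^K+U_K\phi^KU_K^\dagger\bigr)\le4\psi^K.
\]
Let $\eta:=\|\phi-\psi\|=(\E\cos^2\theta)^{1/2}\le1$. Then $\|\phi\|^2\le1+3\eta$, and
\[
\|\tau^K-\psi^K\|_1\le\|\phi^K-\psi^K\|_1\le\eta(\|\phi\|+1)\le3\eta.
\]
By Lemma~5, the right-hand side of Eq.~\eqref{eq:split} is at most
\begin{equation}
\label{eq:rhs}
c\|\chi_1\|^2+c\|\chi_2\|^2+11.1\,\eta\le c+12\eta.
\end{equation}

It remains to extract the second moment. Put $\xi:=|Z|-h$ and $\Delta:=(\E\xi^2)^{1/2}$. Then $|\theta|=\frac\pi2+\frac{\pi\xi}{2h}$, so $\eta\le\pi\Delta/(2h)$. The left-hand side of Eq.~\eqref{eq:split} equals $h\,\E\varphi(\xi/h)$, where
\begin{equation}
\label{eq:varphi}
\varphi(s):=\bigl(1+\sin\tfrac{\pi s}2\bigr)^2\bigl[(1+s)\cos\tfrac{\pi s}2-1\bigr].
\end{equation}
Proposition~7 in Appendix~\ref{app:scalar} shows that $\varphi(s)\ge s+s^2-13s_+^2$ for $s\ge-1$. Multiplying Eqs.~\eqref{eq:split} and~\eqref{eq:rhs} by $2h$, we obtain
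\[
2h\,\E\xi+2\Delta^2\le2ch+12\pi\Delta+26\,\E\xi_+^2.
\]
Equation~\eqref{eq:cosh} gives $\E e^\xi\le2$. Since $t_+^2\le4e^{t-2}$ for all real $t$, we have $26\,\E\xi_+^2\le208/e^2<29$. Therefore
\begin{align*}
\E Z^2&=h^2+2h\,\E\xi+\Delta^2\\
&\le h^2+2ch+(12\pi\Delta-\Delta^2)+29\\
&\le h^2+2ch+36\pi^2+29.
\end{align*}
As $36\pi^2+29<400$, Eq.~\eqref{eq:var} completes the proof.\hfill$\square$

\subsection{States that attain the bound}

\emph{Proof of the lower bound in Theorem~4.} Fix $m\ge2$ and $x:=x_\circ$. Take a rooted tree of depth $n$ in which the root has $m$ children and every other internal vertex has $m-1$ children. Color its edges with $m$ colors so that adjacent edges differ. There are $N_i:=m(m-1)^{i-1}$ edges at depth $i$. Give each of them a weight $p_e$ proportional to $x^{i-1}/N_i$.

Take two copies of this tree, with total weight one. In the first copy assign the vertices of even depth to $B$ and those of odd depth to $E$. In the second copy do the reverse. Each edge $e$ has a color $\mathrm{col}(e)$ and endpoints $e_B$ and $e_E$. Using colors and vertices as orthonormal basis labels, set
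\[
\psi:=\sum_e\sqrt{p_e}\,\ket{\mathrm{col}(e)}_A\ket{e_B}_B\ket{e_E}_E.
\]
A color and one endpoint determine the edge. Hence $\psi^B$ and $\psi^E$ are diagonal, and the entry $P(u)$ at a vertex $u$ is the total weight of the edges meeting $u$.

Let $\rho_{AB}$ be the marginal of $\psi$. The Schmidt decomposition gives $L_\rho\psi=(\ln\psi^E-\ln\psi^B)\psi$. So $V(A|B)_\rho$ is the variance of
\[
Y:=\ln P(e_E)-\ln P(e_B)
\]
under $p_e$. The two copies make $Y$ symmetric about zero, and thus $\sqrt{V(A|B)_\rho}\ge\E|Y|$.

Up to a common factor, $P$ equals $1$ at a root and $(1+x)x^{i-1}/N_i$ at depth $1\le i<n$. Hence $|Y|=\ln[m/(1+x)]$ on edges of depth one, and $|Y|=\ln[(m-1)/x]$ on edges of depths $2,\dots,n-1$. As $n\to\infty$, the probabilities of these two classes tend to $1-x$ and $x$. Therefore
\begin{equation}
\label{eq:lower}
\begin{aligned}
\sqrt{\vq(m)}&\ge(1-x)\ln\frac{m}{1+x}+x\ln\frac{m-1}{x}\\
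&=\ln m+c+x_\circ\ln(1-1/m)\\
&\ge\ln m+c-0.52/m.
\end{aligned}
\end{equation}
The last step uses $x_\circ<0.26$ and $\ln(1-1/m)\ge-2/m$.

Now let $\ln m\le h<\ln(m+1)$. Then $\sqrt{\vq(m)}\ge h+c-1.52/m$. Also $(h+c)/m\le(\ln3+c)/2<0.64$. It follows that
\[
\vq(m)\ge(h+c)^2-3.04\,\frac{h+c}{m}\ge h^2+2ch-2.
\]
Taking $h=\ln m$ proves the quantum statement. For a classical register with $d\ge4$, take $m=\lfloor\sqrt d\rfloor$ and use $\vcq(d)\ge\vcq(m^2)\ge\vq(m)$. For $d=2,3$ the claimed lower bound is negative.\hfill$\square$

\section{A smaller finite-key penalty}
\label{sec:key}

In this section entropies are in bits. Put $b(\bar\varepsilon):=\log_2(2/\bar\varepsilon^2)$. The BB84 key length of Ref.~\cite[Thm.~1]{BMES26} contains the penalty
\begin{equation}
\label{eq:old-penalty}
P_\beta(n,\bar\varepsilon)=\frac{C_\star\ln2}{2}\,n\beta+K_\beta\,n\beta^2+\frac{b(\bar\varepsilon)}{\beta},
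\end{equation}
where $n$ is the raw-key length, $0<\beta<1$, and
\begin{gather*}
C_\star=\log_2^2(1+\sqrt2)\approx1.617,\\
K_\beta=\frac{2^\beta\ln^3(2+e^2)}{6(1-\beta)^3\ln2}>2.7.
\end{gather*}
Theorem~1 bounds the uncentered moment $\E Z^2$, and this lets us reduce both coefficients.

\textbf{Corollary 6 (finite-size penalty).}
Let $\rho_{WB}$ be classical--quantum with $W$ binary. For all $n\ge1$ and $\beta,\bar\varepsilon\in(0,1)$,
\begin{equation}
\label{eq:aep}
nH(W|B)_\rho-H_{\min}^{\bar\varepsilon}(W^n|B^n)_{\rho^{\otimes n}}\le P_\beta^\circ(n,\bar\varepsilon),
\end{equation}
where smoothing is in purified distance and
\begin{equation}
P_\beta^\circ(n,\bar\varepsilon):=\frac{C_\circ\ln2}{2}\,n\beta+\frac45\,n\beta^2+\frac{b(\bar\varepsilon)}{\beta}.
\end{equation}

\emph{Proof.} Let $H'_{1+\beta}:=-\frac1\beta\log_2\sum_w\Tr\rho_w^{1+\beta}\rho_B^{-\beta}$ be the Petz conditional R\'enyi entropy. As in Ref.~\cite{BMES26}, we start from the standard conversion~\cite[Prop.~6.5]{Tomamichel16}
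\[
H_{\min}^{\bar\varepsilon}(W^n|B^n)\ge nH'_{1+\beta}-b(\bar\varepsilon)/\beta.
\]
By Eq.~\eqref{eq:mgf} and $\ln t\le t-1$,
\begin{align*}
\beta\ln2\,(H-H'_{1+\beta})&=\ln\E e^{\beta Z}-\beta\,\E Z\\
&\le\E[e^{\beta Z}-1-\beta Z].
\end{align*}
Comparing power series, and then using $e^{|z|}-1-|z|\le2(\cosh z-1)$, we have for every real $z$
\begin{align*}
e^{\beta z}-1-\beta z
&\le\tfrac12\beta^2z^2+\beta^3\bigl(e^{|z|}-1-|z|-\tfrac12z^2\bigr)\\
&\le\tfrac12\beta^2(1-\beta)z^2+2\beta^3(\cosh z-1).
\end{align*}
Theorem~1 and Eq.~\eqref{eq:cosh} now give
\[
H-H'_{1+\beta}\le\frac{C_\circ\ln2}{2}\beta
+\Bigl[\frac{2(\sqrt2-1)}{\ln2}-\frac{C_\circ\ln2}{2}\Bigr]\beta^2.
\]
The bracket is less than $0.791$.\hfill$\square$

The role of $P_\beta$ in the security proof of Ref.~\cite{BMES26} is to bound the left-hand side of Eq.~\eqref{eq:aep}. Corollary~6 can be substituted at that step with the same security parameter. The upper limit on the key length then rises by $P_\beta-P_\beta^\circ>0$, for every admissible $\beta$. After optimizing $\beta$, the leading penalty is $\sqrt{2\ln2\,C_\circ\,n\,b(\bar\varepsilon)}$, which is smaller than before by the factor $\sqrt{C_\circ/C_\star}\approx0.85$. By Eq.~\eqref{eq:bracket}, any further improvement of the general variance bound can lower this term by less than $7\%$.

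\section{Discussion and Outlook}
\label{sec:discussion}

We have improved the dimension bound on the conditional-entropy variance in every dimension and determined the optimal bound up to an additive constant. For a bit, Theorem~1 removes about three quarters of the distance between the previous bound and our explicit example.

The results make no assumption on the side information, so they apply beyond BB84. For example, Tan and Tan~\cite{TanTan26} bound the rate of change of the conditional entropy per unit Bures angle by $2\sqrt V$. Inserting Theorem~4 lowers their Lipschitz constant for an $m$-dimensional register from $2\ln m+2\ln2+o(1)$ to $2\ln m+2c+o(1)$ nats. For ideal qubit BB84 there are also proofs based on uncertainty relations~\cite{TL17,TRT26}. They use neither postselection nor a variance bound, and we do not claim to exceed their key lengths.

The exact value of $\vcq(2)$ remains open. Our argument loses in a Cauchy--Schwarz step and again in Jensen's inequality, which is tight only when $|Z|$ is constant. For $d>2$, the range projectors of the insertions and copies generate a Temperley--Lieb algebra~\cite{TemperleyLieb71}. Theorem~2 uses only four of these maps, so longer chains may improve it. Finally, the proof of Theorem~2 needs only finite matrix algebra and Jensen's inequality, which makes it a natural candidate for formalization in the library of Ref.~\cite{BMES26}.

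\appendix

\section{A scalar inequality}
\label{app:scalar}

\textbf{Proposition 7 (lower bound on $\varphi$).}
The function in Eq.~\eqref{eq:varphi} satisfies $\varphi(s)\ge s+s^2$ for $-1\le s\le0$, and $\varphi(s)\ge s-12s^2$ for $s\ge0$.

\emph{Proof.} First let $s=-t$ with $0\le t\le1$, and put $u:=\pi t/2$. Concavity of the sine gives $\sin u\ge t$. Convexity of the tangent gives $\tan(u/2)\le t$, so $1-\cos u\le t\sin u$. Hence
\begin{align*}
-\varphi(s)&=(1-\sin u)^2(1-\cos u+t\cos u)\\
&\le t(1-\sin u)^2(1+\sin u)\\
&\le t(1-\sin u)\le t(1-t).
\end{align*}

Now let $s\ge0$ and $u:=\pi s/2$. Write
\[
\varphi(s)=(1+\sin u)^2s-(1+\sin u)^2(1+s)(1-\cos u).
\]
The first term is at least $s$ when $s\le2$, and it is always nonnegative. It is therefore at least $s-s^2/2$. Since $1-\cos u\le\min\{u^2/2,u\}$, the subtracted term is at most
\[
4(u^2/2+su)=(\pi^2/2+2\pi)s^2<11.5\,s^2
\]
for $s>0$. Adding the two estimates proves the claim.\hfill$\square$

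\end{document}
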